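\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bb}{\mathbf b}
\newcommand{\sh}{\mathsf h}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
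\DeclareMathOperator{\re}{Re}

\title[Local limit theorems in every dimension]{Local limit theorems in every dimension for sequences and arrays of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a Birkhoff sum of time dependent $\R^d$ valued observables along a sequence of expanding maps. We find the law of $S_n$ at unit scale for every $d$, with no irreducibility assumption and no assumption on the growth or rank of the covariance. A second theorem is uniform in the system. It covers all triangular arrays with diverging covariance, and gives local large deviations. The only mixing assumption is exponential loss of memory, so piecewise expanding maps with observables of bounded variation and Markov chains with a Dobrushin contraction are included. This extends the scalar theorems of Dolgopyat and Hafouta. The main tool is an inequality between twisted transfer operators at two different frequencies.
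\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main results}

\subsection{Introduction}
The central limit theorem describes a sum at the scale of its standard deviation. The local limit theorem (LLT) describes it at scale one, where the arithmetic of the summands becomes visible. For a homogeneous Markov chain or a single hyperbolic map, the LLT follows from the spectral method \cite{Na,GH}. That method has been extended to vector valued observables of random systems \cite{DrH}, where the covariance still grows linearly.

If the dependence on time is arbitrary, the variance may diverge as slowly as one likes. For independent summands the subject goes back to Prokhorov \cite{Pr}. Mukhin \cite{Mu1,Mu2} studied independent vectors and arrays. Dolgopyat \cite{D} described the local law of bounded independent variables, and of independent vectors under additional tightness assumptions. Dolgopyat and Sarig \cite{DS} treated uniformly elliptic Markov chains, and also Markov arrays under a hereditary condition. The work closest to ours is that of Dolgopyat and Hafouta \cite{DH}, who found the local law for H\"older observables of sequences of expanding maps. Their method was carried over to Markov shifts with regular transition probabilities in \cite{Haf}, and chains with a one step Doeblin condition were studied in \cite{HPW}. The last four works concern real valued observables.

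We improve the LLT of \cite{DH} in three directions.
\begin{enumerate}
\item The observables take values in $\R^d$. The eigenvalues of the covariance may grow at unrelated rates, some may stay bounded, and the eigenvectors may rotate.
\item The maps, the measures and the observables may all depend on the number of summands. No hereditary or irreducibility condition is needed for this.
\item The pairing and covering assumptions of \cite{DH} are replaced by exponential loss of memory, which they imply.
\end{enumerate}
To our knowledge, (2) and (3) are new for dependent summands already when $d=1$. As in \cite{DH}, the observables are uniformly bounded. We do not discuss rates of convergence or invertible maps.

\subsection{Sequential systems}
Let $(X_j,\mu_j)$, $j\ge0$, be probability spaces and let $T_j:X_j\to X_{j+1}$ send $\mu_j$ to $\mu_{j+1}$. The transfer operator $\cL_j$ is defined by
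$\mu_j(h\cdot g\circ T_j)=\mu_{j+1}(g\,\cL_jh)$. A \emph{block} is an interval of integers $I=[a,b)$. We put
$$T_I=T_{b-1}\circ\dots\circ T_a,\qquad \cL_I=\cL_{b-1}\cdots\cL_a .$$
For each $j$ we are given a complex algebra $\cB_j\subset L^\infty(\mu_j)$ which contains the constants and is dense in $L^1(\mu_j)$.\footnote{One may instead use everywhere defined functions and the supremum norm, if $\cL_j$ is given by a Markov kernel supported on the fibres of $T_j$.} It carries a seminorm $[\,\cdot\,]$ with $[1]=0$, and we write $\|h\|=\|h\|_\infty+[h]$. Fix $K\geq1$ and $\theta\in(0,1)$. Each inequality below includes the assertion that the function on its left belongs to the appropriate algebra.

\begin{assumption}[Regularity]\label{A1}
For $g,h\in\cB_j$ and Lipschitz $\Psi:\mathbb C\to\mathbb C$,
$$[gh]\le K(\|g\|_\infty[h]+\|h\|_\infty[g]),\quad [\Psi\circ h]\le K\,\mathrm{Lip}(\Psi)[h],\quad \|h\circ T_{j-1}\|\le K\|h\|.$$
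\end{assumption}

\begin{assumption}[Loss of memory]\label{A2}
For $I=[a,b)$ and $h\in\cB_a$,
$$\|\cL_Ih-\mu_a(h)\|\le K\theta^{|I|}\|h\|.$$
\end{assumption}

The observables are maps $f_j:X_j\to\R^d$ whose coordinates have norm at most $K$ in $\cB_j$. Set
$$S_I=\sum_{j\in I}f_j\circ T_{[a,j)},\qquad S_n=S_{[0,n)} .$$
We call these data a \emph{sequential system}. An \emph{array} consists of one such system on the times $0\le j\le n$ for each $n$, with common $K,\theta,d$. For arrays, $S_n$ and all related objects refer to the $n$-th system. Assumptions \ref{A1} and \ref{A2} are in force throughout. They are close to the framework used for the central limit theorem in \cite{CR,DH2}, and they hold in the setting of \cite{DH}, see \S\ref{SSExp}.

\subsection{Growth of the covariance and the corange}
Let $\mathsf m_n$ and $V_n$ be the mean and covariance of $S_n$ under $\mu_0$. We view $V_n$ as the quadratic form $V_n(t)=\Var\ip{t}{S_n}$. For a sequential system let
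$$E=\{t:\ \sup_nV_n(t)<\infty\},\qquad F=E^\perp .$$
The \emph{annihilator} of $H\subset\R^d$ is $\{z:\ip tz\in2\pi\Z\text{ for all }t\in H\}$. The following names are borrowed from \cite{DS}.

\begin{definition}\label{DefH}
The \emph{corange} $H$ is the set of $t\in\R^d$ for which there are measurable $\varphi_n:X_n\to\R$ such that
$\exp\big(i\ip t{S_n}-i\varphi_n\circ T_{[0,n)}\big)$ converges in $\mu_0$-measure. The \emph{essential range} $G$ is the annihilator of $H$.
\end{definition}

\begin{theorem}\label{ThH}
For every sequential system, $H=E\oplus\Gamma$, where $\Gamma$ is a discrete subgroup of $F$. Thus $G$ is a closed subgroup which spans $F$. If $F\ne\{0\}$, the least eigenvalue of $V_n|_F$ tends to infinity.
\end{theorem}

\subsection{Local limit theorems}
For arrays we take $F=\R^d$. Let $p=\dim F$ and $D_n=\sqrt{\det V_n|_F}$. Let $L=L_n$ be the symmetric map equal to $(V_n|_F)^{-1/2}$ on $F$ and to $0$ on $F^\perp$. Then
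$$\fg_n(u)=(2\pi)^{-p/2}D_n^{-1}e^{-|L(u-\mathsf m_n)|^2/2}$$
is the Gaussian density associated with the projection of $S_n$ to $F$. For a closed subgroup $G$ spanning $F$ put
$$\phi_G(x)=\int_G\phi(x+z)\,dz .$$
The Haar measure $dz$ is normalized to give large balls asymptotically the same mass as the Lebesgue measure of $F$. A \emph{weight} is a function $W=q\cdot\psi\circ T_{[0,n)}$ with $\|q\|\le1$ and $\|\psi\|_\infty\le1$. Define
$$\cE_n(G,\phi)=D_n\sup_{u\in\R^d}\sup_W\Big|\mu_0\big(W\phi(S_n-u)\big)-\fg_n(u)\,\mu_0\big(W\phi_G(S_n-u)\big)\Big| .$$

\begin{theorem}\label{ThSeq}
Let $G$ be the essential range of a sequential system. Then $\cE_n(G,\phi)\to0$ for every $\phi\in C_c(\R^d)$.
\end{theorem}

So the local law of $S_n$ is the Gaussian density times the $G$-periodization of the law of $S_n$. If $H=\{0\}$ then $\phi_G=\int\phi$, which is the classical non-lattice statement. If the $f_j$ are $\Z^d$ valued and $H=2\pi\Z^d$, we get the lattice LLT. For $d=1$ and the maps of \cite{DH}, the condition $H=\{0\}$ is the irreducibility of that paper (Proposition \ref{PrRed}). Thus Theorem \ref{ThSeq} contains \cite[Theorems 1.6 and 1.10]{DH}, and it also covers the reducible case of \cite[Section 7]{DH}.

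The same formula holds uniformly over all systems, if the group is allowed to move.

\begin{theorem}\label{ThArr}
There is $\delta=\delta(K,\theta,d)>0$ with the following property. Consider any array in which the least eigenvalue of $V_n$ tends to infinity. Then there are subgroups $\Gamma_n\subset\R^d$, with no nonzero vector shorter than $\delta/2$, whose annihilators $G_n$ satisfy $\cE_n(G_n,\phi)\to0$ for every $\phi\in C_c(\R^d)$.
\end{theorem}

Let $\kappa=q\mu_0$ be a probability measure with $\|q\|$ bounded uniformly in $n$. We say that the \emph{non-lattice LLT} holds under $\kappa$ if $F=\R^d$ and
$$D_n\sup_u\Big|\kappa\big(\phi(S_n-u)\big)-\fg_n(u)\int\phi\,\Big|\to0\qquad\text{for all }\phi\in C_c(\R^d).$$
Indicators of boxes are then admissible too, by approximation from above and below. It does not matter whether $\fg_n$ is formed with $\kappa$ or with $\mu_0$. Indeed, for centered observables Assumption \ref{A2} shows that replacing $\mu_0$ by $\kappa$ changes the mean of the $j$-th summand, and of its product with any earlier one, by $O(\theta^j)$. So $\mathsf m_n$ and $V_n$ change by $O(1)$.

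\begin{corollary}\label{CorCrit}
Consider an array in which the least eigenvalue of $V_n$ tends to infinity. The non-lattice LLT holds under $\kappa$ if and only if $\kappa(e^{i\ip t{S_n}})\to0$ locally uniformly on $\R^d\setminus\{0\}$. For a sequential system, pointwise convergence suffices.
\end{corollary}

These results rest on an estimate for the twisted operators. Put
$$\cL_{I,t}h=\cL_I(e^{i\ip t{S_I}}h),\qquad \Delta_I(t)=\sup_{\|h\|\le1}\|\cL_{I,t}h\|_\infty,\qquad\Delta_n=\Delta_{[0,n)} .$$

\begin{theorem}\label{ThTwo}
There is $\delta=\delta(K,\theta,d)>0$ such that for every $\Lambda$ there are $C,c>0$, depending only on $K,\theta,d,\Lambda$, for which
$$\Delta_n(t)\,\Delta_n(s)\le Ce^{-cV_n(t-s)}\qquad\text{whenever }|t|,|s|\le\Lambda,\ |t-s|\le\delta .$$
\end{theorem}

On connected spaces there is no arithmetic obstruction.

\begin{theorem}\label{ThConn}
For the expanding systems of \S\ref{SSExp} with connected $X_j$, and for every $\Lambda$, there are $C,c>0$ such that $\Delta_n(t)\le Ce^{-cV_n(t)}$ for $|t|\le\Lambda$. Hence $G=F$ for sequential systems. The non-lattice LLT holds for every array of such systems in which the least eigenvalue of $V_n$ tends to infinity.
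\end{theorem}

For $d=1$ and $t$ away from zero, \cite[Proposition 9.1]{DH} gives the bound $Ce^{-c\sigma_n}$, where $\sigma_n^2=\Var S_n$. Theorem \ref{ThConn} replaces it by $Ce^{-c\sigma_n^2}$.

\subsection{Obstructions to the non-lattice LLT}
Three obstructions are identified in \cite{DS,DH}: lattice values, convergent series and gradients. Definition \ref{DefH} combines them through the exponential, the convergence and the functions $\varphi_n$. Theorem \ref{ThSeq} shows that no new obstruction appears in higher dimension.

Arrays show further behavior. Let $\zeta_j,\zeta_j'$ be independent random signs. For $\sum_{j<n}(\zeta_j+n^{-1/2}\zeta_j')$ the local law is a wrapped Gaussian modulo $2\Z$. For $\sum_{j<n}(\zeta_j+n^{-1/2}\zeta_j)$ the right group is $G_n=2(1+n^{-1/2})\Z$, and the formula is false with its limit $2\Z$. The groups in Theorem \ref{ThArr} must therefore be located to within $o(V_n^{-1/2})$.

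\subsection{Outline of the proofs}
As in \cite{DH}, we count blocks on which the twisted operator contracts. There, an observable is reduced to a small one on the non-contracting blocks by means of the geometry of inverse branches, and a complex Perron--Frobenius theorem is then applied. We use neither step for the general theorems.

Instead we measure contraction in $L^1$. If two frequencies both fail to contract on a block, then multiplying the two test functions shows that their difference fails too. This parallels the subadditivity of the structure constants of \cite{DS}. A small frequency must contract on any block of large variance, and Theorem \ref{ThTwo} follows. Integrating around the worst frequency in a small ball, as is done in \cite{DS}, then produces the factor $D_n^{-1}$ however anisotropic $V_n$ is.

The frequencies with few contracting blocks form a group. Near them we cut the time axis at places where the twisted operators are almost of rank one. This factorizes the characteristic function, and an elementary expansion of the factors shows that the centers of the Gaussian peaks form a group as well.

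\subsection{Plan of the paper}
Section \ref{SecEx} contains examples and the application to large deviations. Section \ref{SecBack} collects basic estimates. Theorems \ref{ThTwo} and \ref{ThH} are proved in Section \ref{SecBlocks}. Section \ref{SecRes} gives the expansion near resonances, and Section \ref{SecLLT} deduces the local limit theorems. Section \ref{SecIrr} treats connected spaces and compares the corange with reducibility.

\section{Examples and applications}\label{SecEx}

\subsection{Expanding maps}\label{SSExp}
Let $(X_j,\mathsf d)$ be metric spaces of diameter at most $1$, with Borel measures $\mu_j$, and let the $T_j$ be uniformly Lipschitz. We speak of an \emph{expanding system} if there are $r_0>0$, $\nu<1$, $n_0\in\mathbb N$ and $\beta\in(0,1]$ such that:
\begin{enumerate}
\item[(a)] if $\mathsf d(x,x')\le r_0$, the $T_j$-preimages of $x$ and $x'$ can be paired bijectively so that $\mathsf d(y,y')\le\nu\,\mathsf d(x,x')$ for each pair;
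\item[(b)] $T_{[j,j+n_0)}$ maps every ball of radius $r_0$ onto $X_{j+n_0}$;
\item[(c)] $\cL_jh(x)=\sum_{T_jy=x}e^{g_j(y)}h(y)$, where $\cL_j1=1$, and the $g_j$ and $f_j$ have uniformly bounded $\beta$-H\"older norms.
\end{enumerate}
In an array of such systems all these parameters are common to the rows. The maps and Gibbs measures of \cite{DH} are of this form, see \cite[\S4.1]{DH}. We do not need the Lipschitz right inverses of \cite[Assumption 1.2(ii)]{DH}, which do not exist for the doubling map of the circle. The next lemma is standard. We include the proof because we need uniform constants.

\begin{lemma}\label{LmExp}
Let $0<\alpha\le\beta$. An expanding system satisfies Assumptions \ref{A1} and \ref{A2} with $[\,\cdot\,]$ the $\alpha$-H\"older seminorm. Every ball of radius $r$ has $\mu_j$-measure at least $\eta_r>0$. The constants depend only on $\alpha$ and the parameters above.
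\end{lemma}
\begin{proof}
Assumption \ref{A1} is clear. Pairing preimages gives, for real $h$,
$$[\cL_Ih]\le C_0\osc h+\nu^{\alpha|I|}[h].$$
If $r_0\nu^k\le r$, then by (a) the $k$-step image of a ball of radius $r$ contains a ball of radius $r_0$. By (b) and (c), $\cL_I1_B\ge\eta_r$ for every ball $B$ of radius $r$ once $|I|\geq k+n_0$. This gives the bound on measures.

Suppose that $0\le h\le1$ and $[h]\le2C_0$. On some ball of a fixed radius $r$, either $h\ge1/4$ or $h\le3/4$. Hence $\osc\cL_Ih\le1-\eta_r/4$ and $[\cL_Ih]\le\frac32C_0$ for $|I|$ large. So the seminorm $\max(\osc h,[h]/2C_0)$ decays exponentially, which is Assumption \ref{A2}.
\end{proof}

\subsection{Large deviations}
For an expanding system and $z\in\R^d$, let $\mathcal Z_n(z)=\mu_0(e^{\ip z{S_n}})$. Let $\mu^z=e^{\ip z{S_n}}\mu_0/\mathcal Z_n(z)$, and let $\mathsf m_n^z$, $V_n^z$ be the mean and covariance of $S_n$ under $\mu^z$. Put $\phi^z(x)=e^{-\ip zx}\phi(x)$.

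\begin{corollary}
Let $z=z_n$ be any bounded sequence such that the least eigenvalue of $V_n^z$ tends to infinity, and let $u=\mathsf m_n^z$. There are groups $G_n$ as in Theorem \ref{ThArr} such that, for $\phi\in C_c(\R^d)$,
$$\mu_0\big(\phi(S_n-u)\big)=\frac{\mathcal Z_n(z)e^{-\ip zu}}{\sqrt{\det(2\pi V_n^z)}}\Big(\mu^z\big((\phi^z)_{G_n}(S_n-u)\big)+o(1)\Big).$$
If the $X_j$ are connected, the last bracket equals $\int\phi^z+o(1)$.
\end{corollary}
\begin{proof}
Let $\sh_j=\cL_{[0,j)}e^{\ip z{S_j}}$. By (a), $\log\sh_j$ is uniformly H\"older at distances up to $r_0$. Then (b) gives $\inf\sh_{j+n_0}\ge c\sup\sh_j\ge c'\sup\sh_{j+n_0}$. So the H\"older seminorms of $\log\sh_j$ are bounded, and $\sh_{j+1}\asymp\sh_j$. The transfer operators for the images of $\mu^z$ have the form (c), with potentials
$$g_j+\ip z{f_j}+\log\sh_j-\log\sh_{j+1}\circ T_j,\qquad j<n .$$
Thus the tilted systems form an array of expanding systems. Apply Theorem \ref{ThArr}, or Theorem \ref{ThConn}, to $\phi^z$. By \eqref{Eqstar} below, the convergence is uniform over this precompact family of test functions.
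\end{proof}

\subsection{Piecewise expanding interval maps}
Let $T_j$ be piecewise monotone maps of $[0,1]$ with a bounded number of branches, and let $P_j$ be their transfer operators for Lebesgue measure. Assume that the $P_j$ are uniformly bounded on $BV$ and satisfy the conditions of Conze and Raugi \cite{CR}:
$$\|P_Ih\|_{BV}\le C\theta^{|I|}\|h\|_{BV}\ \text{ if }\int h=0,\qquad \sh_j:=P_{[0,j)}1\ge c>0 .$$
Telescoping shows that the $\sh_j$ are bounded in $BV$. For $\mu_j=\sh_j\,dx$ we have
$\cL_Ih-\mu_a(h)=P_I\big((h-\mu_a(h))\sh_a\big)/\sh_b$.
So our assumptions hold with $\cB_j=BV$. No Markov partition is needed, and the observables may be discontinuous.

\subsection{Markov chains}
Let $(\zeta_j)$ be a Markov chain on standard Borel spaces. Assume that, for some $n_0$, the $n_0$-step backward kernels have Dobrushin coefficients bounded away from $1$. Let $X_j$ be the space of paths from time $j$, and let $T_j$ be the shift. Let $\mathrm{var}_kh$ be the largest change of $h$ between paths with the same first $k$ coordinates, and put $[h]=\sup_{k\geq0}2^{\beta k}\mathrm{var}_kh$.

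For $k\ge1$ we have $\mathrm{var}_k\cL_Ih\le\mathrm{var}_{k+|I|}h$. To bound $\mathrm{var}_0\cL_Ih$, approximate $h$ by a function of $\lfloor|I|/2\rfloor$ coordinates and use the contraction on the second half of $I$. Thus our assumptions hold, with no ellipticity or continuity of the kernels. Independent bounded vectors are a special case.

If instead the forward kernels contract, and $f_j$ depends on boundedly many consecutive states, then reversing time produces an array. So Theorem \ref{ThArr} and the criterion for arrays in Corollary \ref{CorCrit} apply. This includes the chains with a Doeblin condition of \cite{HPW}.

\section{Background}\label{SecBack}
From now on we assume that $\mu_j(f_j)=0$. This at most doubles the norms of the $f_j$ and only translates $S_n$. The symbol $\E$ denotes the integral with respect to the relevant $\mu_j$. Constants $C,c$ depend on $K,\theta,d$ and on the parameters fixed in each statement, but never on the block.

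\subsection{Lasota--Yorke inequality}
We have $|\cL_{I,t}h|\le\cL_I|h|$. So $\cL_{I,t}$ does not increase any $L^r$ norm, and $\Delta_n(t)$ is non-increasing in $n$ for a fixed system. It is also continuous in $t$. Since $(\cL_Ig)\circ T_I$ is a conditional expectation of $g$,
\begin{equation}\label{Energy}
\big\|he^{i\ip t{S_I}}-(\cL_{I,t}h)\circ T_I\big\|_2^2=\|h\|_2^2-\|\cL_{I,t}h\|_2^2 .
\end{equation}
Assumption \ref{A2} gives
\begin{equation}\label{EqCov}
|\Cov(g,h\circ T_I)|\le K\theta^{|I|}\|g\|\,\|h\|_1 .
\end{equation}

\begin{lemma}\label{LmLY}
There is $\theta_1<1$ such that, for every $\Lambda$ and some $C_\Lambda\ge1$,
$$[\cL_{I,t}h]\le C_\Lambda\big(\theta_1^{|I|}[h]+\|h\|_\infty\big),\qquad|t|\le\Lambda .$$
\end{lemma}
\begin{proof}
If $|I|=k$, the two assumptions give
$$[\cL_{I,t}h]\le K\theta^k\|e^{i\ip t{S_I}}h\|\le K^2\theta^k[h]+C_{k,\Lambda}\|h\|_\infty .$$
Fix $k$ with $K^2\theta^k\le1/2$ and iterate.
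\end{proof}

Let $\cD(R)=\{h:\|h\|_\infty\le1,\ [h]\le R\}$ and $R_\Lambda=4C_\Lambda$. By the lemma there is $k_\Lambda$ such that
\begin{equation}\label{EqInv}
\cL_{I,t}\cD(R_\Lambda)\subset\cD(R_\Lambda/2)\qquad\text{for }|t|\le\Lambda,\ |I|\ge k_\Lambda .
\end{equation}

\subsection{Moments}
We use Gordin's decomposition \cite{Go}, as in \cite{CR,DH2}. Put $w_0=0$, $w_{j+1}=\cL_j(f_j+w_j)$ and $M_j=f_j+w_j-w_{j+1}\circ T_j$. The norms of $w_j$ and $M_j$ are bounded, and $\cL_jM_j=0$. If $M_I$ is the Birkhoff sum of the $M_j$ over $I=[a,b)$, then
\begin{equation}\label{EqMart}
S_I+w_a=M_I+w_b\circ T_I .
\end{equation}
Let $Q_I(t)=\sum_{j\in I}\E\ip t{M_j}^2$. This is additive in $I$. If all its terms are at most $A$, a greedy choice shows that
\begin{equation}\label{Greedy}
I\text{ contains at least }\frac{Q_I(t)}{2A}-1\text{ disjoint blocks $J$ with }A\le Q_J(t)\le2A .
\end{equation}

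\begin{lemma}\label{LmMom}
We have $|\E\ip t{S_I}^2-Q_I(t)|\le C|t|^2$ and $\|\ip t{S_I}\|_4^2\le C(Q_I(t)+|t|^2)$.
\end{lemma}
\begin{proof}
By homogeneity we may treat scalar observables with $t=1$. The reverse martingale differences in $M_I$ are orthogonal to each other and to $w_b\circ T_I$. Also $|\E(w_aS_I)|\le C$ by \eqref{EqCov}. The first claim follows by squaring \eqref{EqMart}.

Let $\Sigma$ be the Birkhoff sum of the $M_j^2$ over $I$. Applying \eqref{EqCov} to $M_i^2$ and $M_j^2$ gives $\Var\Sigma\le CQ_I$. Burkholder's inequality gives $\E M_I^4\le C\,\E\Sigma^2\le C(Q_I^2+Q_I)$.
\end{proof}

\section{Contracting blocks}\label{SecBlocks}

\subsection{The defect of a block}
Define
$$\rho_I^R(t)=1-\sup_{h\in\cD(R)}\|\cL_{I,t}h\|_1\in[0,1].$$
Let $N_I(t;R,\ve)$ be the largest number of disjoint blocks $J\subset I$ with $\rho_J^R(t)\ge\ve$, and write $N_n=N_{[0,n)}$. Both $\rho$ and $N$ are non-increasing in $R$.

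\begin{lemma}\label{LmSub}
We have $\rho_I^{2K^2R}(t\pm s)\le2\rho_I^R(t)+2\rho_I^R(s)$. Consequently
$$N_I(t\pm s;2K^2R,4\ve)\le N_I(t;R,\ve)+N_I(s;R,\ve).$$
\end{lemma}
\begin{proof}
For $z,w$ in the closed unit disc,
$$1-\re(zw)\le2(1-\re z)+2(1-\re w).$$
Indeed, both sides are affine in each variable, and on the circle this says $|1-zw|^2\le2|1-z|^2+2|1-w|^2$. Next,
$$\|\cL_{I,t}h\|_1=\max_{|v|\equiv1}\re\E\big(he^{i\ip t{S_I}}\,\bar v\circ T_I\big).$$
Given $h,h'\in\cD(R)$, let $z$ be the maximizing integrand for $(h,t)$. Let $w$ be the one for $(h',s)$, or its conjugate. Since $hh'$ and $h\bar h'$ lie in $\cD(2K^2R)$, integrating the inequality proves the claim.
\end{proof}

\begin{lemma}\label{LmContr}
For $|t|\le\Lambda$, $R\ge R_\Lambda$ and $0<\ve\le1$ we have $\Delta_I(t)\le Ce^{-cN_I(t;R,\ve)}$, where $C,c$ depend on $\Lambda$ and $\ve$.
\end{lemma}
\begin{proof}
We may assume that $R=R_\Lambda$. Let $k\ge k_\Lambda$. Number the $N$ blocks from left to right. Keep those whose number is a multiple of $k+1$ and is at most $N-k$. At least $N/(k+1)-2$ blocks remain. They are separated from each other and from the ends of $I$ by gaps of length at least $k$.

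Let $J$ be one of them and $J'$ the gap after it. For $h\in\cD(R)$ the norm of $|\cL_{J,t}h|$ is bounded by Lemma \ref{LmLY}. So Assumption \ref{A2} gives
$$|\cL_{J\cup J',t}h|\le\cL_{J'}|\cL_{J,t}h|\le1-\ve+C\theta^k\le1-\ve/2,$$
if $k=k(\Lambda,\ve)$ is large. Together with \eqref{EqInv}, this shows that $\cL_{J\cup J',t}$ maps $\cD(R)$ into $(1-\ve/2)\cD(R)$. The operator of the initial gap preserves $\cD(R)$. Compose these inclusions.
\end{proof}

On a long block with small defect, the twisted operator is almost of rank one.

\begin{lemma}\label{LmRank}
Let $h\in\cD(R)$ satisfy $\|\cL_{J,t}h\|_1\ge1-\ve$, where $\ve\leq1$. Then for every $g$,
$$\big\|\cL_{J,t}g-\E(\bar hg)\,\cL_{J,t}h\big\|_1\le C_R\big(\sqrt\ve+\theta^{|J|}\big)\|g\| .$$
\end{lemma}
\begin{proof}
Let $h'=\cL_{J,t}h$. We have $\|1-|h|^2\|_1\le2\ve$, and $\|he^{i\ip t{S_J}}-h'\circ T_J\|_2^2\le2\ve$ by \eqref{Energy}. So, up to $C\sqrt\ve\|g\|_\infty$ in $L^1$, the function $\cL_{J,t}g$ equals $\cL_J(g\bar h\cdot h'\circ T_J)=h'\cL_J(g\bar h)$. Now use Assumption \ref{A2}.
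\end{proof}

\subsection{Small frequencies}
The next lemma fixes $\delta$ for the rest of the paper.

\begin{lemma}\label{LmSmall}
There are $\delta,c,C>0$ such that $\Delta_I(t)\le Ce^{-cQ_I(t)}$ for $|t|\le\delta$.
\end{lemma}
\begin{proof}
We choose $\eta$ small, then $k$ large, then $\delta\le1$ small. Let $\eta\le Q_J(t)\le2\eta$ and $X=\ip t{S_J}$. For small $\delta$, Lemma \ref{LmMom} gives $\E X^2\ge\eta/2$ and $\E X^4\le C\eta^2$, with $C$ independent of $\eta$. Hence
$$|\E e^{iX}|\le1-\eta/4+C\eta^{3/2}\le1-\eta/8 .$$
Since $|J|\ge\eta/(C\delta^2)$, we can write $J=J_1\cup J_2\cup J_3$ with $|J_1|=|J_3|=k$. Let $h\in\cD(R_1)$. Remove the twist on $J_1$ and $J_3$, and apply Assumption \ref{A2} on these two blocks, using Lemma \ref{LmLY} on $J_2$. We get, in $L^\infty$,
$$\cL_{J,t}h=\cL_{J_3}\cL_{J_2,t}\cL_{J_1}h+O(k\delta)=\E h\cdot\E e^{iX}+O(k\delta+\theta^k).$$
So $\rho_J^{R_1}(t)\ge\eta/16$. We may also assume that the single terms of $Q_I(t)$ are at most $\eta$. Now apply \eqref{Greedy} and Lemma \ref{LmContr}.
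\end{proof}

\subsection{Two frequencies}
For each $R$ there is $c_R>0$ such that
\begin{equation}\label{EqN1}
N_I(h;R,\tfrac12)\ge c_RQ_I(h)-1,\qquad h\in\R^d,\ |h|\le\delta .
\end{equation}
Indeed, $\rho_J^R(h)\ge1-(1+R)\Delta_J(h)$. By Lemma \ref{LmSmall} this is at least $1/2$ once $Q_J(h)\ge A(R)$, and \eqref{Greedy} applies. By Lemma \ref{LmSub}, after decreasing $c_R$,
\begin{equation}\label{EqN2}
N_I(t;R,\tfrac18)+N_I(s;R,\tfrac18)\ge c_RQ_I(t-s)-1,\qquad|t-s|\le\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThTwo}]
Combine \eqref{EqN2} for $R=R_\Lambda$ with Lemmas \ref{LmContr} and \ref{LmMom}.
\end{proof}

\begin{corollary}\label{CorInt}
Let $F$ be any subspace on which $V_n$ is positive definite. Let $\mathcal K$ be a compact subset of a translate of $F$, contained in $\{|t|\le\Lambda\}$. Then, integrating along $F$,
$$D_n\int_{\mathcal K}\Delta_n(t)\,dt\le C\Big(\max_{\mathcal K}\Delta_n\Big)^{1/2}.$$
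\end{corollary}
\begin{proof}
Split $\mathcal K$ into boundedly many compact pieces of diameter at most $\delta$. Let $s$ maximize $\Delta_n$ on one of them. On that piece
$$\Delta_n(t)\le\Delta_n(s)^{1/2}\big(\Delta_n(t)\Delta_n(s)\big)^{1/4}\le C\Delta_n(s)^{1/2}e^{-cV_n(t-s)/4}.$$
Integrate the Gaussian.
\end{proof}

\subsection{The corange}
\begin{proposition}\label{PrH}
For a sequential system and $t\in\R^d$, the following are equivalent:
\begin{enumerate}
\item[(a)] $t\in H$;
\item[(b)] $\Delta_n(t)\not\to0$;
\item[(c)] for some $R$, $\sup_{I\subset[j,\infty)}\rho_I^R(t)\to0$ as $j\to\infty$;
\item[(d)] there is $R$ such that for every $\ve>0$ there are $a$ and $h\in\cD(R)$ with $\|\cL_{[a,n),t}h\|_1\ge1-\ve$ for all $n\ge a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Let $\Xi$ be the limit in Definition \ref{DefH}. Choose $h\in\cB_0$ with $\|h-\bar\Xi\|_1<1/2$. Then $\liminf\|\cL_{[0,n),t}h\|_1\ge|\E(h\Xi)|>1/2$.

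(b)$\Rightarrow$(c). If (c) fails for $R=R_{|t|}$, then $N_n(t;R,\ve)\to\infty$ for some $\ve>0$. Apply Lemma \ref{LmContr}.

(c)$\Rightarrow$(d). Choose $j$ such that all blocks in $[j,\infty)$ have defect less than $\ve$. Let $J=[j,a)$ with $\theta^{|J|}\le\ve$. Take $h'\in\cD(R)$ with $\|\cL_{J,t}h'\|_1>1-\ve$, and set $h=\cL_{J,t}h'$. By Lemma \ref{LmLY}, $h\in\cD(R')$ with $R'$ independent of $\ve$. For $n\ge a$ there is $g\in\cD(R)$ with $\|\cL_{[j,n),t}g\|_1>1-\ve$. Lemma \ref{LmRank} then gives $\|\cL_{[a,n),t}h\|_1\ge1-C\sqrt\ve$.

(d)$\Rightarrow$(a). Take $\ve=1/2$. Put $h_n=\cL_{[a,n),t}h$ and $\Xi_n=e^{-i\ip t{S_n}}h_n\circ T_{[0,n)}$. By \eqref{Energy},
$$\|\Xi_n-\Xi_{n'}\|_2^2=\|h_n\|_2^2-\|h_{n'}\|_2^2,\qquad n'>n .$$
So $\Xi_n$ converges in $L^2$ to some $\Xi\ne0$. By \eqref{EqCov}, $\Cov(|\Xi_n|,|\Xi_{n'}|)\to0$ as $n'\to\infty$. Hence $|\Xi|$ is a positive constant, and we may take $\varphi_n=\arg h_n$.
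\end{proof}

\begin{proof}[Proof of Theorem \ref{ThH}]
By definition $H$ is a group. By Lemma \ref{LmMom}, $E$ is the subspace on which $Q_{[0,\infty)}$ is finite. For $t\in E$, testing with $h=e^{i\ip t{w_a}}$ and using \eqref{EqMart} gives $\rho_I^R(t)\le Q_I(t)/2$ for a fixed $R$. So $E\subset H$. If $t\in H$ and $|t|\le\delta$, then $t\in E$ by Lemma \ref{LmSmall} and Proposition \ref{PrH}(b). Therefore $H=E\oplus\Gamma$, where $\Gamma=H\cap F$ has no nonzero vector of length at most $\delta$.

On the unit sphere of $F$, the continuous functions $Q_{[0,n)}$ increase to infinity. By Dini's theorem they do so uniformly.
\end{proof}

Since $H$ is closed, Dini's theorem also gives
\begin{equation}\label{EqDini}
\Delta_n\to0\quad\text{locally uniformly on }\R^d\setminus H .
\end{equation}

\section{Expansion near resonances}\label{SecRes}
Consider an array, and a subspace $F\neq\{0\}$ such that the least eigenvalue $\lambda$ of $V_n|_F$ tends to infinity. A sequential system is a special case. We use $L$ and $D_n$ for this $F$, so that $\|L\|=\lambda^{-1/2}$.

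To avoid repeated extraction of subsequences, we fix a free ultrafilter on $\mathbb N$. In this section and in \S\ref{SSFourier}, limits are taken along it, and inequalities are asserted for $n$ in one of its members. We often omit the index $n$. Fix any sequence of weights $W=q\cdot\psi\circ T_{[0,n)}$ and put
$$\Phi_n(t)=\mu_0\big(We^{i\ip t{S_n}}\big)=\E\big(\psi\,\cL_{[0,n),t}q\big).$$
Then $|\Phi_n|\le\Delta_n$.

\subsection{Resonant sequences}
A bounded sequence $t=(t_n)$ in $\R^d$ is \emph{resonant} if there is $R$ such that $\lim N_n(t_n;R,\ve)<\infty$ for every $\ve>0$. Any larger $R$ then works too.

\begin{lemma}\label{LmRes}
\begin{enumerate}
\item[(a)] Resonant sequences form a group.
\item[(b)] If a bounded sequence $t$ is not resonant, then $\Delta_n(t_n)\to0$.
\item[(c)] If $t$ is resonant, there are $C,c>0$ such that $\Delta_n(t_n+h)\le Ce^{-cV_n(h)}$ for $|h|\le\delta$.
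\item[(d)] If $t$ is resonant and $|t_n|\le\delta$, then $V_n(t_n)$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{LmSub}, and (b) from Lemma \ref{LmContr}. Part (c) follows from \eqref{EqN2} and Lemma \ref{LmContr}, and (d) from \eqref{EqN1}.
\end{proof}

\subsection{Factorization}
\begin{proposition}\label{PrFact}
Let $t^1,\dots,t^r$ be resonant, $r\geq0$, and put $t_m=\sum m_lt^l$ for $m\in\Z^r$. There is a homomorphism $m\mapsto\bb_m\in F$, independent of $n$ and of the weights, such that
\begin{equation}\label{EqFact}
\Phi_n(t_m+L\xi)=\Phi_n(t_m)\,e^{-|\xi|^2/2-\ip{\bb_m}\xi}+o(1)
\end{equation}
for all $m\in\Z^r$ and $\xi\in F$. If the system is sequential and the $t^l$ are constant sequences in $H$, then one can take $\bb_m=0$.
\end{proposition}
\begin{proof}
Choose $R$ which works for all the $t^l$. In the sequential case choose it as in Proposition \ref{PrH}(c). Fix a large integer $P$, which will tend to infinity after $n$. Constants may depend on $m$, $\xi$ and the $t^l$, but not on $P$.

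\smallskip
\emph{Step 1: cutting the time axis.} The numbers $\E|LM_j|^2$ are at most $C/\lambda$. By Lemma \ref{LmMom} their sum over $j<n$ is $p+o(1)$. Choose $0=c_0<\dots<c_P=n$ so that their sum over each $[c_{k-1},c_k)$ is $p/P+o(1)$. Then $c_k-c_{k-1}\ge c\lambda/P$.

Let $\ell=\lfloor\lambda^{1/4}\rfloor$. For $1\le k<P$ consider the $\ell$ consecutive blocks of length $\ell$ starting at $c_k$. Let $J_k$ be one which minimizes $\sum_l\rho^R_{J}(t^l)$. For each $\ve$, only boundedly many of these blocks have a defect of size $\ve$ or more. Hence $\rho^R_{J_k}(t^l)\to0$ for all $l$.

Write $[0,n)=I_1\cup J_1\cup I_2\cup\dots\cup J_{P-1}\cup I_P$ and $Y_k=LS_{I_k}$. Since $\ell^2/\lambda\to0$, Lemma \ref{LmMom} gives
\begin{equation}\label{EqY}
\E Y_k=0,\qquad\E|Y_k|^4\le CP^{-2},\qquad\sum_{k=1}^P\E\ip\xi{Y_k}^2=|\xi|^2+o(1).
\end{equation}
Moreover $\|LS_{J_k}\|_\infty\le C\ell\lambda^{-1/2}\to0$.

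\smallskip
\emph{Step 2: rank one approximation on $J_k$.} In this step $o(1)$ refers to the $L^1$ norm. Call a uniformly bounded sequence of functions \emph{tame} if it differs by $o(1)$ from a sequence with bounded norm $\|\cdot\|$. Products, conjugation and twisted operators with bounded frequency preserve tameness.

Choose $h^l\in\cD(R)$ with $\|\cL_{J_k,t^l}h^l\|_1\to1$. Let $u_k^l$ and $v_k^l$ be the phases of $h^l$ and $\cL_{J_k,t^l}h^l$, set equal to $1$ at zeros. They differ from these functions by $o(1)$, so they are tame. By \eqref{Energy},
$$u_k^l\,e^{i\ip{t^l}{S_{J_k}}}=v_k^l\circ T_{J_k}+o(1).$$
Put $u_k=\prod_l(u_k^l)^{m_l}$ and $v_k=\prod_l(v_k^l)^{m_l}$. Let $h=\prod_l(h^l)^{m_l}$, where negative powers are read as powers of the conjugate. Then $h$ has bounded norm and $h=u_k+o(1)$. Multiplying the last display over $l$ gives $\cL_{J_k,t_m}h=v_k+o(1)$. By Lemma \ref{LmRank} and the last assertion of Step 1, every tame $g$ satisfies
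\begin{equation}\label{EqR1}
\cL_{J_k,t_m+L\xi}\,g=\E(\bar u_kg)\,v_k+o(1).
\end{equation}
Set $v_0=q$, $u_P=\bar\psi$ and
$$U_k=v_{k-1}\,e^{i\ip{t_m}{S_{I_k}}}\,\bar u_k\circ T_{I_k},\qquad1\le k\le P .$$
Applying \eqref{EqR1} successively, we obtain
\begin{equation}\label{EqProd}
\Phi_n(t_m+L\xi)=\prod_{k=1}^P\E\big(U_ke^{i\ip\xi{Y_k}}\big)+o(1).
\end{equation}
For $1<k<P$ we have $|U_k|=1$ and $U_k=\prod_l(U_k^l)^{m_l}$, where $U_k^l$ corresponds to the frequency $t^l$.

\smallskip
\emph{Step 3: the phases have bounded total variance.} Fix $l$ and let $\ve_k=1-|\E U_k^l|$. For $1<k_1\le k_2<P$, let $I$ be the block $J_{k_1-1}\cup I_{k_1}\cup\dots\cup I_{k_2}\cup J_{k_2}$. Apply \eqref{EqR1} successively to an almost extremal element of $\cD(R)$. This gives
\begin{equation}\label{EqRun}
1-\rho_I^R(t^l)\le\prod_{k=k_1}^{k_2}(1-\ve_k)+o(1).
\end{equation}
Divide the indices $1<k<P$ into consecutive runs with $1\le\sum\ve_k\le2$, and a remainder with sum less than $1$. By \eqref{EqRun} each run yields a block of defect at least $1/2$. Alternate runs yield disjoint blocks. Therefore
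$$\sum_{1<k<P}\ve_k\le4N_n(t^l;R,\tfrac12)+1\le C .$$

Write $U_k^l=z_k^le^{i\vartheta_k^l}$ with $\vartheta_k^l\in(-\pi,\pi]$, where the constant $z_k^l$ has modulus one and makes $\E e^{i\vartheta_k^l}\ge0$. Then $\ve_k=\E(1-\cos\vartheta_k^l)\ge c\,\E(\vartheta_k^l)^2$. Let $\vartheta_k=(\vartheta_k^l)_l$ and $\alpha_k=\E|\vartheta_k|^2$. From now on sums and products run over $1<k<P$. We have shown that
\begin{equation}\label{EqAl}
\sum\alpha_k\le C,\qquad\text{and hence}\qquad\sum\sqrt{\alpha_k}\le C\sqrt P .
\end{equation}
Define
$$\bb_m^P=\lim_n\sum\E\big(\ip m{\vartheta_k}Y_k\big).$$
This is linear in $m$ and does not involve the weights. By \eqref{EqY} and \eqref{EqAl} it is bounded uniformly in $P$. In the sequential case, \eqref{EqRun} with $k_1=k_2$ and Proposition \ref{PrH}(c) give $\ve_k\to0$, because $c_1\to\infty$. So $\bb^P_m=0$ in that case.

\smallskip
\emph{Step 4: expanding the factors.} Let $\Theta_k=\ip m{\vartheta_k}$, $y_k=\ip\xi{Y_k}$ and
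$$x_k=\E(\Theta_ky_k)+\tfrac12\E y_k^2 .$$
Then $|x_k|\le C(\sqrt{\alpha_k/P}+1/P)$, so $\sum|x_k|\le C$. Taylor's formula and $\E y_k=0$ give
\begin{align*}
\E e^{i\Theta_k+iy_k}&=\E e^{i\Theta_k}-x_k+O\big(\E(\Theta_k^2|y_k|+|\Theta_k|y_k^2+|y_k|^3)\big),\\
e^{-x_k}\E e^{i\Theta_k}&=\E e^{i\Theta_k}-x_k+O\big(x_k^2+|x_k|\sqrt{\alpha_k}\big).
\end{align*}
Since $\Theta_k$ is bounded, $\Theta_k^2|y_k|\le P^{-1/4}\Theta_k^2+CP^{3/4}y_k^4$. By \eqref{EqY} and \eqref{EqAl}, the expectations of these terms sum to $O(P^{-1/4})$. Each of the other four error terms sums to $O(P^{-1/2})$. As $\sum|x_k|\le C$, it follows that
$$\prod\E\big(U_ke^{iy_k}\big)=e^{-\sum x_k}\prod\E U_k+O(P^{-1/4}).$$
The factors $k=1$ and $k=P$ in \eqref{EqProd} differ from their values at $\xi=0$ by $O(P^{-1/2})$. Also
$\sum x_k=\ip{\bb_m^P}\xi+|\xi|^2/2+O(1/P)+o(1)$.
Using \eqref{EqProd} at $\xi$ and at $0$, we conclude that
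$$\lim_n\Big|\Phi_n(t_m+L\xi)-\Phi_n(t_m)e^{-|\xi|^2/2-\ip{\bb^P_m}\xi}\Big|\le CP^{-1/4}.$$
Take for $\bb$ a limit point of the linear maps $\bb^P$ as $P\to\infty$.
\end{proof}

\section{Proof of the local limit theorems}\label{SecLLT}

\subsection{Test functions}
Let $\hat\phi(t)=\int e^{-i\ip tx}\phi(x)\,dx$. Let $\mathcal S_0$ be the set of Schwartz functions with compactly supported Fourier transform. Write $E=F^\perp$. Let $\Gamma\subset F$ be a subgroup with no nonzero vector shorter than $\delta/2$, and let $G$ be the annihilator of $E\oplus\Gamma$. For $\phi\in\mathcal S_0$, Poisson's formula reads
\begin{equation}\label{Poisson}
\phi_G(x)=(2\pi)^{p-d}\sum_{\gamma\in\Gamma}\int_E\hat\phi(e+\gamma)e^{i\ip{e+\gamma}x}\,de .
\end{equation}
When $E=\{0\}$, the integral means evaluation at $0$.

Choose a nonnegative $\chi\in\mathcal S_0$ which is at least $1$ on the unit cube and has spectrum in $\{|t|<\delta/2\}$. By \eqref{Poisson}, $\chi_G\le C$. By Fourier inversion and Corollary \ref{CorInt}, $D_n\mu_0(\chi(S_n-u))\le C$. Summing over unit cubes, we find that each of the two terms in $\cE_n(G,\phi)$, multiplied by $D_n$, is at most a constant times $\|\phi\|_*=\sup(1+|x|)^{d+1}|\phi(x)|$. In particular
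\begin{equation}\label{Eqstar}
\cE_n(G,\phi)\le C\|\phi\|_* ,
\end{equation}
uniformly in $n$ and $\Gamma$. Convolution with an approximate identity from $\mathcal S_0$ approximates any $\phi\in C_c$ in this norm. So it suffices to consider $\phi\in\mathcal S_0$, and indeed a countable $\|\cdot\|_*$-dense subset of $\mathcal S_0$.

\subsection{Fourier inversion}\label{SSFourier}
We keep the setting of Section \ref{SecRes}.

\begin{lemma}\label{LmFour}
Let $\Gamma\subset F$ be a subgroup with no nonzero vector shorter than $\delta$. Let $\gamma\mapsto\gamma_n\in F$ be homomorphisms on $\Gamma$ with $\gamma_n\to\gamma$. Let $e\in E$. Suppose that
\begin{enumerate}
\item[(i)] $\Delta_n(e+s_n)\to0$ whenever $s_n\in F$ is bounded and has its limit outside $\Gamma$;
\item[(ii)] for $\gamma\in\Gamma$, $\Delta_n(e+\gamma_n+h)\le C_\gamma e^{-c_\gamma V_n(h)}$ for $h\in F$, $|h|\le\delta/2$;
\item[(iii)] for $\gamma\in\Gamma$ and $\xi\in F$, $\Phi_n(e+\gamma_n+L\xi)=\Phi_n(e+\gamma_n)e^{-|\xi|^2/2}+o(1)$.
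\end{enumerate}
Then for $\phi\in\mathcal S_0$, uniformly in $u\in\R^d$,
\begin{multline}\label{EqFour}
D_n\int_F(\hat\phi\,\Phi_n)(e+s)\,e^{-i\ip su}\,ds\\
=(2\pi)^{p/2}e^{-|Lu|^2/2}\sum_{\gamma\in\Gamma}(\hat\phi\,\Phi_n)(e+\gamma_n)\,e^{-i\ip{\gamma_n}u}+o(1).
\end{multline}
\end{lemma}
\begin{proof}
The maps $\gamma\mapsto\gamma_n$ extend to linear maps on the span of $\Gamma$ which converge to the identity. So only a fixed finite set of $\gamma$ matters.

Consider the compact set of $s\in F$ with $e+s\in\operatorname{supp}\hat\phi$ and $\operatorname{dist}(s,\Gamma)\ge\delta/4$. Applying (i) to a sequence of maximizers shows that the maximum of $\Delta_n(e+s)$ on this set tends to $0$. By Corollary \ref{CorInt}, its contribution is $o(1)$.

On the ball $|s-\gamma|<\delta/4$, substitute $s=\gamma_n+L\xi$. The Jacobian cancels $D_n$, and the new domain exhausts $F$. The convergence in (iii) is locally uniform in $\xi$, since both sides are uniformly Lipschitz: $\E|LS_n|\le\sqrt p$. By (ii), the integrand is bounded by a fixed Gaussian in $\xi$. Hence, with an error $o(1)$ in $L^1(d\xi)$, we may replace $(\hat\phi\Phi_n)(e+\gamma_n+L\xi)$ by $(\hat\phi\Phi_n)(e+\gamma_n)e^{-|\xi|^2/2}$ on all of $F$. Finally,
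$$\int_Fe^{-i\ip\xi{Lu}-|\xi|^2/2}\,d\xi=(2\pi)^{p/2}e^{-|Lu|^2/2}.\qedhere$$
\end{proof}

\subsection{Sequential systems}
\begin{proof}[Proof of Theorem \ref{ThSeq}]
If $F=\{0\}$, then $G=\{0\}$ and $\cE_n=0$. Otherwise take $\Gamma$ from Theorem \ref{ThH} and $\gamma_n=\gamma$. Fix $\phi\in\mathcal S_0$ and arbitrary sequences of weights and of points $u$.

Let $e\in E$. Condition (i) of Lemma \ref{LmFour} follows from \eqref{EqDini}. By Proposition \ref{PrH}(c), the constant sequence $e+\gamma$ is resonant. So (ii) follows from Lemma \ref{LmRes}(c), and (iii) from the last assertion of Proposition \ref{PrFact}. Thus \eqref{EqFour} holds along every free ultrafilter, and hence as an ordinary limit.

The error in \eqref{EqFour} is bounded uniformly in $e$ and $n$, by Corollary \ref{CorInt}. It vanishes for $e$ outside a fixed compact set. Multiply \eqref{EqFour} by $(2\pi)^{-d}e^{-i\ip eu}$, integrate over $E$, and use dominated convergence. By Fourier inversion the left side becomes $D_n\mu_0(W\phi(S_n-u))$. By \eqref{Poisson} the right side becomes $D_n\fg_n(u)\mu_0(W\phi_G(S_n-u))+o(1)$.
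\end{proof}

\subsection{Arrays}
\begin{proof}[Proof of Theorem \ref{ThArr}]
Here $F=\R^d$ and $E=\{0\}$. Fix a free ultrafilter, and let $\Gamma$ be the set of limits of resonant sequences. It is a group by Lemma \ref{LmRes}(a). If a resonant sequence has a limit shorter than $\delta$, then $V_n(t_n)$ is bounded by Lemma \ref{LmRes}(d), so the limit is $0$. Hence $\Gamma$ is discrete.

Choose resonant sequences $t^1,\dots,t^r$ whose limits form a basis of $\Gamma$, and let $\bb$ be given by Proposition \ref{PrFact}. For $\gamma=\lim t_m$ define
$$\gamma_n=t_m-L\bb_m .$$
This is a homomorphism and $\gamma_n\to\gamma$. Its image $\Gamma_n$ has no nonzero vector shorter than $\delta/2$, because the associated linear maps converge to the identity.

Condition (i) of Lemma \ref{LmFour} is Lemma \ref{LmRes}(b). Condition (ii) follows from Lemma \ref{LmRes}(c), since $V_n(L\bb_m)=|\bb_m|^2$ is bounded. Applying \eqref{EqFact} at $\xi-\bb_m$ gives
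$$\Phi_n(\gamma_n+L\xi)=\Phi_n(t_m)\,e^{|\bb_m|^2/2}\,e^{-|\xi|^2/2}+o(1).$$
Comparing this with the case $\xi=0$ proves (iii). The groups $\Gamma_n$ do not depend on the weights. So \eqref{EqFour} and \eqref{Poisson} show that $\cE_n(G_n,\phi)\to0$ along the ultrafilter, for all $\phi\in\mathcal S_0$.

It remains to remove the ultrafilter. Let $(\phi_k)$ be $\|\cdot\|_*$-dense in $\mathcal S_0$, and put
$$a_n=\inf_G\sum_k2^{-k}\min\big(1,\cE_n(G,\phi_k)\big).$$
The infimum is over annihilators of subgroups with no nonzero vector shorter than $\delta/2$. We have proved that $a_n\to0$ along every free ultrafilter, so $a_n\to0$. Choose $G_n$ attaining the infimum up to $1/n$, and use \eqref{Eqstar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCrit}]
Write $\Phi_n(t)=\kappa(e^{i\ip t{S_n}})$. For $\phi\in\mathcal S_0$, \eqref{Poisson} gives
$$\kappa\big(\phi_{G_n}(S_n-u)\big)=\int\phi+\sum_{0\ne\gamma\in\Gamma_n}\hat\phi(\gamma)e^{-i\ip\gamma u}\Phi_n(\gamma).$$
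The sum has boundedly many nonzero terms, whose frequencies lie in a fixed compact subset of $\R^d\setminus\{0\}$. So sufficiency follows from Theorem \ref{ThArr}, and the extension to $\phi\in C_c$ is as in \eqref{Eqstar}. For a sequential system use Theorem \ref{ThSeq} instead, where $\Gamma$ is fixed.

Conversely, assume the non-lattice LLT. Let $\phi\in C_c$ be a probability density with $|\hat\phi|\ge1/2$ on $\{|t|\le\Lambda\}$. Then $u\mapsto\kappa(\phi(S_n-u))$ is a probability density with characteristic function $\hat\phi\,\Phi_n$. After rescaling by $L$ it converges pointwise to the standard Gaussian density, hence also in $L^1$ by Scheff\'e's lemma. So $\hat\phi(t)\Phi_n(t)-e^{-V_n(t)/2}\to0$ uniformly in $t$.
\end{proof}

\section{Irreducible systems}\label{SecIrr}
In this section the system is expanding, $[\,\cdot\,]$ is the $\beta$-H\"older seminorm, and $S_IA$ is the Birkhoff sum of a sequence $(A_j)$ over $I$.

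\subsection{A reduction lemma}
\begin{lemma}\label{LmRed}
For every $\Lambda$ and $R$ there are $\ve,C>0$ with the following property. Let $|t|\le\Lambda$, $a<b\le\infty$ and $h\in\cD(R)$. Suppose that $\|\cL_{[a,j),t}h\|_1\ge1-\ve$ for all integers $j\in[a,b]$. Then
$$\ip t{f_j}=A_j+2\pi Z_j,\qquad a\le j<b,$$
where $Z_j$ is integer valued, $\|A_j\|\le C$, and $\Var(S_{[a,j)}A)\le C$ for all integers $j\in[a,b]$.
\end{lemma}
\begin{proof}
The functions $h_j=\cL_{[a,j),t}h$ have bounded norms. By hypothesis and \eqref{Energy}, the functions $1-|h_j|$ and $e^{i\ip t{f_j}}h_j-h_{j+1}\circ T_j$ are $O(\sqrt\ve)$ in $L^1$. They are uniformly H\"older. So by the bound on measures of balls in Lemma \ref{LmExp}, they are uniformly at most $\eta$, where $\eta\to0$ as $\ve\to0$. With $u_j=h_j/|h_j|$ we can therefore write
\begin{equation}\label{EqCob}
e^{i\ip t{f_j}}u_j=e^{i\vartheta_j}u_{j+1}\circ T_j,\qquad\|\vartheta_j\|_\infty\le C\eta,\quad[\vartheta_j]\le C .
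\end{equation}

We first construct logarithms of the $u_j$. Fix $r\le r_0$ such that $|\ip t{S_J(y)-S_J(y')}|\le1$ for every block $J$ and all paired $T_J$-preimages $y,y'$ of points at distance at most $r$. Let $j\ge a+k$ and $J=[j-k,j)$. For $\mathsf d(x,x')\le r$ and every such pair, \eqref{EqCob} gives
$$u_j(x)/u_j(x')=\exp\big(i\ip t{S_J(y)-S_J(y')}+i\sigma\big),\qquad|\sigma|\le\sigma_0:=C(k\eta+\nu^{\beta k}).$$
If $\sigma_0\le1$, the exponent is the principal logarithm, which does not depend on the pair. Let $\tilde B_j(x)$ be the arithmetic mean of $\ip t{S_J(y)}$ over the preimages $y$ of $x$. It satisfies $\|\tilde B_j\|\le Ck$. Averaging over the pairs shows that $u_je^{-i\tilde B_j}$ changes by at most $\sigma_0$ between points at distance at most $r$.

Call two points equivalent if they are joined by a chain with steps at most $r$. In a shortest such chain, alternate points are centers of disjoint balls of radius $r/2$. So the chain has at most $2/\eta_{r/2}$ points. Choose $k$, and then $\ve$, so that $2\sigma_0/\eta_{r/2}\le1$. On each equivalence class, $u_je^{-i\tilde B_j}$ then takes values in an arc of length at most $2$. Distinct classes are at distance at least $r$. Hence $u_j=e^{iB_j}$ with $B_j$ real and $\|B_j\|\le C$.

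Put $A_j=\vartheta_j+B_{j+1}\circ T_j-B_j$ for $j\ge a+k$, and $A_j=\ip t{f_j}$ for the first $k$ indices. It remains to bound $\Var(S_I\vartheta)$ for $I=[a+k,j)$. By \eqref{EqCob},
$$|\cL_Ie^{iS_I\vartheta}|=|\cL_{I,t}u_{a+k}|\ge1-2\eta\ge\tfrac12 .$$
By interpolation, the $\beta/2$-H\"older norms of the $\vartheta_j$ are $O(\sqrt\eta)$. By Lemma \ref{LmExp}, Lemma \ref{LmSmall} is valid for this exponent, with some threshold $\delta'$. For small $\ve$ it applies to the observables $\vartheta_j/\delta'$ at frequency $\delta'$. This gives $\frac12\le Ce^{-c\Var(S_I\vartheta)}$.
\end{proof}

\subsection{The connected case}
\begin{proof}[Proof of Theorem \ref{ThConn}]
Take $\ve$ from Lemma \ref{LmRed} with $R=R_\Lambda$. If $\rho_I^R(t)<\ve$, the lemma applies on $I$. Each $Z_j$ is continuous, hence constant. So $Q_I(t)<A$ for a constant $A$, which we may take larger than every single term of $Q$. By \eqref{Greedy},
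$$N_n(t;R,\ve)\ge Q_{[0,n)}(t)/(2A)-1 .$$
Lemma \ref{LmContr} gives the bound on $\Delta_n$. The remaining claims follow from Proposition \ref{PrH}(b) and Corollary \ref{CorCrit}.
\end{proof}

\subsection{Comparison with reducibility}
Condition \eqref{EqDHred} below, for some $t\ne0$, is the definition of a reducible sequence in \cite[Definition 1.3]{DH}.

\begin{proposition}\label{PrRed}
Consider a sequential expanding system with $d=1$. Let $\kappa$ be a probability measure with H\"older density with respect to $\mu_0$, and let $t\ne0$. Then $t\in H$ if and only if
\begin{equation}\label{EqDHred}
f_j=\kappa(f_j\circ T_{[0,j)})+A_j+\frac{2\pi}tZ_j,
\end{equation}
where $Z_j$ is integer valued, $\sup_j\|A_j\|<\infty$, and $S_{[0,n)}A$ is tight under $\kappa$.
\end{proposition}
\begin{proof}
Let $t\in H$. Apply Lemma \ref{LmRed} with $b=\infty$ and with $h$ from Proposition \ref{PrH}(d), and put $Z_j=0$ for $j<a$. After dividing by $t$ and absorbing constants, we obtain \eqref{EqDHred} with $\Var(S_{[0,n)}A)$ bounded. Moving bounded integer multiples of $2\pi/t$ from $A_j$ to the lattice term, we can keep the means of $S_{[0,n)}A$ bounded. The sums are then tight.

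Conversely, tightness gives $|\kappa(e^{isS_{[0,n)}A})|\ge1/2$ for all $n$ and all small $s$. By Lemma \ref{LmSmall}, the variances of $S_{[0,n)}A$ are bounded. So the corange of $(A_j)$ is $\R$, by Theorem \ref{ThH}. Since $e^{itS_n}$ is a constant multiple of $e^{itS_{[0,n)}A}$, we get $t\in H$.
\end{proof}

\end{document}
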